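\documentclass{amsart}

\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\tb}{\mathrm{tb}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\theoremstyle{remark}
\newtheorem{remark}{Remark}

\theoremstyle{definition}
\newtheorem*{defi}{Definition}

\begin{document}

\title{One convex disk determines the real tight 3-ball}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of \"Ozt\"urk and Salepci that the real tight
contact 3-ball with convex boundary is unique. After capping off the ball, we span the
real part by a convex disk. This disk and its image form a convex sphere whose sides
are exchanged by the real structure, and Eliashberg's theorem is applied to one side.
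No bypasses and no classification of solid tori are needed.
\end{abstract}

\maketitle

\section{Introduction}

Complex conjugation preserves the unit sphere of $\C^2$ and changes the sign of its
standard contact form. \"Ozt\"urk and Salepci \cite{os} took this as the model for the
following notion, which we need only in dimension 3.

\begin{defi}
A {\em real structure} on an oriented 3-manifold is a smooth orientation preserving
involution $c$ whose fixed set, the {\em real part}, is empty or 1-dimensional.
A cooriented positive contact structure $\xi$ is {\em real} if $c_*\xi=-\xi$.
\end{defi}

Replacing a defining form $\alpha$ by $\alpha-c^*\alpha$, we see that a real contact
structure is defined by a {\em real form}, that is, one with $c^*\alpha=-\alpha$.
We use two examples, both tight by \cite{be}:

\smallskip
\noindent (i) $\R^3$ with $c(x,y,z)=(-x,y,-z)$ and $\xi_{std}=\ker(dz+x\,dy-y\,dx)$.
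The dilations $\delta_\lambda(x,y,z)=(\lambda x,\lambda y,\lambda^2z)$ preserve
$\xi_{std}$ and commute with $c$. Their generator is transverse to the boundary of the
unit ball $B^3$, so $\partial B^3$ is convex.

\smallskip
\noindent (ii) The unit sphere $S^3\subset\C^2$, with coordinates $(p_1+iq_1,p_2+iq_2)$,
complex conjugation, and the form $\alpha_{std}=\sum (p_j\,dq_j-q_j\,dp_j)$.
The real part is the unknot $K=\{q_1=q_2=0\}$.

\smallskip
The Cayley transform
$$(x,y,z)\mapsto \Big(\frac{2(y-ix)}{1+\omega},\frac{1-\omega}{1+\omega}\Big),
\qquad \omega=x^2+y^2-2iz,$$
intertwines the two involutions and pulls $\alpha_{std}$ back to
$4|1+\omega|^{-2}(dz+x\,dy-y\,dx)$. It identifies (i) with the complement in (ii) of the
real point $\infty=(0,-1)$. We therefore write $c$ and $\xi_{std}$ in both examples.

Every real structure on $B^3$ is conjugate to $c$ by a diffeomorphism isotopic to the
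identity (see \cite{wa}, \cite{ce}). So, as in \cite{os}, we fix the real structure to be
$c$. The first assertion below is the main theorem of \cite{os}.

\begin{theorem}\label{ball}
Every real tight contact structure $\xi$ on $B^3$ with convex boundary is joined to
$\xi_{std}$ by a path of real tight contact structures with convex boundary.
If $\xi=\xi_{std}$ near $\partial B^3$, the path can be taken constant near $\partial B^3$.
\end{theorem}

The proof in \cite{os} drills out the real part, layers the remaining solid torus by
symmetric pairs of bypasses, and excludes the unwanted layers by inspecting dividing sets
case by case. Onaran and \"Ozt\"urk \cite{oo} extended that classification of solid tori and
deduced that the real tight $S^3$ is unique. Torresani's preprint \cite{to} approaches
these questions by equivariant tomography of $S^2\times[-1,1]$. Its assertion that the
classes on $S^3$ form a $\Z$-torsor disagrees with \cite{oo} and with
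Theorem~\ref{sphere} below.

We keep the real part and cut through it. The ball is capped off to $S^3$, and a convex
disk bounded by $K$ is doubled to an invariant convex sphere. A tight structure has only
one germ along this sphere, up to equivariant isotopy. The two sides are exchanged by $c$,
so on one side there is no symmetry left to respect.

Several ingredients have precedents. Heegaard surfaces whose sides are exchanged by the real
structure are used in \cite{os2} and \cite{co}. Making an invariant disk convex one half at
a time is considered in \cite[Section~3.4]{oo}, and set aside there because the required
negative twisting is not guaranteed. For $K\subset S^3$ it is guaranteed by tightness.
Lemma~\ref{nbhd} is the usual Moser argument, and Proposition~\ref{germ} rests on the proof
of Giroux's flexibility theorem \cite{gi}. Real versions of both arguments appear in
\cite[Sections~2 and~3]{os}. We prove what we need of them.

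Besides Gray's method, we quote four classical facts of contact topology. None of them
involves a real structure.

\begin{itemize}
\item[(E)] Two tight contact structures on a closed 3-ball which agree near the boundary are
isotopic by an isotopy supported in the interior
(\cite[Theorem~2.1.3]{el}; see Remark~\ref{collar}).

\item[(B)] A Legendrian unknot in a tight contact 3-manifold has $\tb\leq-1$
(\cite{el}; \cite[Section~4.6]{ge}).

\item[(G)] The dividing set of a convex sphere in a tight contact 3-manifold is a single circle
(\cite{gi2}; \cite[Theorem~3.5]{ho}).

\item[(H)] Let $H$ be a properly embedded disk with a standard collar: in coordinates
$(\theta,q_1,q_2)$ near $\partial H$, we have $H=\{q_2=0,\ q_1\geq0\}$ and the contact structure is
$\ker(\cos n\theta\,dq_1+\sin n\theta\,dq_2)$ with $n\geq1$. Then a $C^\infty$-small perturbation
of $H$, fixed near $\partial H$, is transverse to a contact vector field which equals
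$\partial_{q_2}$ near $\partial H$ (\cite[Proposition~3.1]{ho}).
\end{itemize}

Section~2 contains the neighborhood lemma, and Section~3 treats invariant convex spheres.
In Section~4 we state the classification on $S^3$, deduce Theorem~\ref{ball} from it, and
then prove it.

Throughout, {\em invariant} and {\em equivariant} refer to $c$. Equality of contact planes
includes coorientations. Isotopies start at the identity, and concatenated paths are
reparametrized so as to be smooth.

\section{A real contact neighborhood lemma}

The {\em Gray field} of a path of contact structures $\xi_s=\ker\alpha_s$ is the unique vector
field $X_s\in\xi_s$ with
$$(\dot\alpha_s+\iota_{X_s}d\alpha_s)|_{\xi_s}=0.$$
Wherever its flow $\psi_s$ exists, $\psi_s^*\xi_s=\xi_0$ \cite[Theorem~2.2.2]{ge}. The field
vanishes at points where $\xi_s$ is independent of $s$. It depends only on the unoriented
plane fields, so it is invariant when all $\xi_s$ are real.

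We obtain equivariant isotopies in two further ways. First, an equivariant isotopy of a
neighborhood of a compact invariant set agrees near that set with an ambient equivariant
isotopy: multiply its velocity field by an invariant cutoff function. Second, if an isotopy
$\phi_s$ is compactly supported in an open set $U$ with $U\cap c(U)=\emptyset$, then its
{\em double} $\phi_s\circ(c\,\phi_s\,c)$ is equivariant.

\begin{lemma}\label{nbhd}
Let $Z\subset S^3$ be compact and invariant, and let $\eta$ be a real contact structure defined
near $Z$. Let $\xi_t$, $t\in[0,1]$, be a path of real contact structures on $S^3$, all equal to
$\eta$ at the points of $Z$. Then there are equivariant isotopies $(\psi_{t,s})_{s\in[0,1]}$, smooth
in $t$, such that $\psi_{t,1}^*\xi_t=\eta$ on a neighborhood of $Z$ independent of $t$.
If $\xi_0=\xi_1=\eta$ near $Z$, we can take $\psi_{0,s}=\psi_{1,s}=\id$.
\end{lemma}

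\begin{proof}
Choose real forms $\beta$ for $\eta$ and $\alpha_t$ for $\xi_t$. At a point of $Z$ they have the
same cooriented kernel, and both $d\beta$ and $d\alpha_t$ are positive on it. Hence all the forms
$(1-s)\beta+s\alpha_t$ are contact on one invariant neighborhood $U$ of $Z$. Their Gray fields with
respect to $s$ are invariant and vanish on $Z$. Multiply these fields by an invariant function
supported in $U$ and equal to 1 near $Z$, and let $\psi_{t,s}$ be the flows. The flows fix $Z$.
By compactness they keep some neighborhood of $Z$ inside the region where the function is 1, and
there $\psi_{t,1}^*\xi_t=\eta$. For the last assertion, choose $U$ so that $\xi_0=\xi_1=\eta$ on $U$.
\end{proof}

\begin{remark}\label{collar}
Fact (E) is often stated for isotopies $\phi_t$ that fix only the boundary. The same argument,
without $c$, gives the form we use. Indeed, a contact form $\alpha$ and $\phi_t^*\alpha$ restrict
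to the same form on the boundary. So their linear interpolation is contact near the boundary
and its Gray field is tangent to the boundary. The cut-off flow makes the path
$\ker\phi_t^*\alpha$ constant near the boundary without changing its ends.
\end{remark}

\section{Invariant convex spheres}

We treat two invariant spheres $\Sigma\subset M$ at once.
\begin{itemize}
\item[(a)] $\Sigma=\partial B^3$ and $M$ is a larger concentric open ball. Then $c|_\Sigma$ is a
half-turn and $c$ preserves each side of $\Sigma$. Put $\epsilon=1$.
\item[(b)] $\Sigma$ is the great sphere $S=\{q_2=0\}$ in $M=S^3$. Then $c|_\Sigma$ is the
reflection in $K$ and $c$ exchanges the sides of $\Sigma$. Put $\epsilon=-1$.
\end{itemize}
Call a smooth closed disk $D\subset\Sigma$ {\em adapted} if $c(D)$ is the complementary disk in
case (a), and if $c(D)=D$ in case (b).

\begin{lemma}\label{disk}
Any two adapted disks $D_0,D_1$ are related by an equivariant isotopy of $\Sigma$.
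\end{lemma}

\begin{proof}
In both cases $c$ reverses the orientation of the circle $\partial D_i$, so it fixes exactly two
of its points. In normal coordinates at such a point, $\partial D_i$ is the graph over its tangent
line of a function $f$, odd in case (a) and even in case (b). The isotopy
$(a,b)\mapsto(a,b-sf(a))$ is equivariant. So we may assume that $\partial D_i$ is geodesic near
these two points.

(a) Each $\partial D_i$ projects to an embedded arc joining the two branch points of the sphere
$\Sigma/c$. The two arcs are related by an isotopy which is a rotation near each branch point.
Its lift is smooth and equivariant, and carries $D_0$ to $D_1$ or to $c(D_1)$. In the second event,
continue by rotating about the axis through the angle $\pi$.

(b) Each $\partial D_i$ crosses the equator $K$ orthogonally in two points. By an equivariant
isotopy preserving latitudes, move the interval $D_0\cap K$ onto $D_1\cap K$, so that the disks
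agree near $K$. In one hemisphere their boundaries are now proper arcs which agree near their
ends. These arcs are related by an isotopy supported in the open hemisphere. Take its double.
\end{proof}

\begin{prop}\label{germ}
In either case, let $\xi_0,\xi_1$ be real tight contact structures on $M$ for which $\Sigma$ is
convex. Then there is an equivariant isotopy $\psi_s$ of $M$ such that $\psi_1^*\xi_1=\xi_0$ near
$\Sigma$, and $\Sigma$ is convex for every $\psi_s^*\xi_1$.
\end{prop}

\begin{proof}
For $i=0,1$, choose a $\xi_i$-contact vector field $w_i$ transverse to $\Sigma$, both pointing to
the same side. Cutting off Hamiltonians, we make them compactly supported. Then
$v_i=w_i+\epsilon c_*w_i$ has the same properties, and $c_*v_i=\epsilon v_i$.
Let $j_s:\Sigma\times\R\to M$ be given by the flow of $(1-s)v_0+sv_1$ starting on $\Sigma$.
As $\Sigma$ separates $M$, no orbit crosses it twice, so $j_s$ is an open embedding. It is
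equivariant for the involution $(m,t)\mapsto(c(m),\epsilon t)$.

The structures $\eta_i=j_i^*\xi_i$ are real and invariant under translation in $t$. If $\alpha_i$
is a real form for $\xi_i$, then
$$\eta_i=\ker(\beta_i+u_i\,dt),\qquad \beta_i=\alpha_i|_{T\Sigma},\quad u_i=\alpha_i(v_i)|_\Sigma,$$
where $c^*\beta_i=-\beta_i$ and $u_i\circ c=-\epsilon u_i$. The contact condition for a form
$\beta+u\,dt$ of this kind is
\begin{equation}\label{contact}
u\,d\beta+\beta\wedge du>0.
\end{equation}
In particular 0 is a regular value of $u_i$. By (G), $u_i^{-1}(0)$ is one circle, so
$\{u_i\geq0\}$ is an adapted disk.

Lemma~\ref{disk} gives an equivariant isotopy $f_s$ of $\Sigma$ carrying $\{u_0\geq0\}$ to
$\{u_1\geq0\}$. Then $u_1\circ f_1=gu_0$ for a smooth, positive, invariant function $g$, and
$$(f_1\times\id)^*\eta_1=\ker(\beta+u_0\,dt),\qquad \beta=g^{-1}f_1^*\beta_1 .$$
For fixed $u$, condition \eqref{contact} is linear in $\beta$. So we can interpolate linearly from
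$\beta_0$ to $\beta$, and then follow $(f_{1-s}\times\id)^*\eta_1$. This is a path of real,
translation invariant contact structures from $\eta_0$ to $\eta_1$. Its Gray field is translation
invariant, hence complete. The flow $\Phi_s$ is equivariant, preserves $\partial_t$, and satisfies
$\Phi_1^*\eta_1=\eta_0$.

Now move a neighborhood of $\Sigma$ first by $j_s\circ j_0^{-1}$ and then by
$j_1\circ\Phi_s\circ j_0^{-1}$. This path of equivariant embeddings starts at the inclusion, and
its end pulls $\xi_1$ back to $\xi_0$. The image of $\Sigma$ is transverse to $v_1$ throughout, so
it stays $\xi_1$-convex. Extend the path to an ambient equivariant isotopy.
\end{proof}

\section{Classification of real tight contact structures on $(S^3,c)$}

The following statement is due to Onaran and \"Ozt\"urk \cite{oo}. We give an independent proof at
the end of this section.

\begin{theorem}\label{sphere}
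Any two real tight contact structures on $(S^3,c)$ are equivariantly isotopic.
\end{theorem}

Note that $K$ is Legendrian for every real contact structure, since a real form satisfies
$\alpha(v)=\alpha(c_*v)=-\alpha(v)$ for $v\in TK$. Let $\rho_\varphi$ be the map of $S^3$ which
rotates $(q_1,q_2)$ through the angle $\varphi$ and keeps $(p_1,p_2)$ fixed. It fixes $K$ and
commutes with $c=\rho_\pi$.

\begin{proof}[Proof of Theorem~\ref{ball}]
Extend a real form for $\xi$ to a slightly larger open ball $M$, and extend the Hamiltonian of a
contact vector field pointing inward along $\partial B^3$. The flow of this field pushes a
neighborhood of $B^3$ into $B^3$, so after shrinking $M$ the extension is tight.
By Proposition~\ref{germ}, case (a), a path of real tight structures with convex boundary joins
$\xi$ to a structure which is standard near $\partial B^3$. It remains to prove the second
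assertion of the theorem.

So let $\xi=\xi_{std}$ near $\partial B^3$, and extend $\xi$ by $\xi_{std}$ to
$S^3=\R^3\cup\{\infty\}$. By (E) the extension is isotopic to $\xi_{std}$, hence tight.
Theorem~\ref{sphere} gives a path $\xi_t$ of real tight structures on $S^3$ from $\xi$ to
$\xi_{std}$.

We make this path standard near $\infty$. Each plane $\xi_t(\infty)$ contains $T_\infty K$. So
there is a unique $\varphi(t)\in\R/2\pi\Z$, smooth in $t$, such that $\rho_{\varphi(t)}^*\xi_t$
equals $\xi_{std}$ at $\infty$. Since $\varphi(0)=\varphi(1)=0$, the rotated path has the same ends.
Apply Lemma~\ref{nbhd} to it, with $Z=\{\infty\}$ and $\eta=\xi_{std}$. We get a path of real tight
structures from $\xi$ to $\xi_{std}$, again called $\xi_t$, which is standard outside one compact
set $C\subset\R^3$.

Choose $\Lambda\geq1$ so that $\delta_\Lambda^{-1}(C)$ lies in the interior of $B^3$. The path
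$\delta_\lambda^*\xi$, $1\leq\lambda\leq\Lambda$, followed by the path $\delta_\Lambda^*\xi_t$,
joins $\xi$ to $\xi_{std}$. All its members are real, tight and standard near $\partial B^3$.
Restrict it to $B^3$.
\end{proof}

\subsection{Doubling a convex disk}

To prove Theorem~\ref{sphere} we need the sphere $S$ of case (b) to be convex. We have
$S=H\cup c(H)$, where $H=\{q_2=0,\ q_1\geq0\}$ is a disk with boundary $K$, properly embedded in
the ball $\{q_1\geq0\}$.

\begin{prop}\label{double}
Every real tight contact structure $\xi$ on $S^3$ is equivariantly isotopic to one for which $S$ is
convex.
\end{prop}

\begin{proof}
Near $K$ use the coordinates $\theta=\arg(p_1+ip_2)$ and $q=(q_1,q_2)$, so that
$c(\theta,q)=(\theta,-q)$. At the points of $K$ a defining form of $\xi$ is
$a_1(\theta)\,dq_1+a_2(\theta)\,dq_2$. Write
$$a_1+ia_2=r(\theta)\,e^{i(n\theta+h(\theta))},\qquad r>0,\quad n\in\Z,\quad h:K\to\R .$$
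The field $\partial_{q_1}$ gives the Seifert framing of $K$, so $n=-\tb(K)$. (The sign is fixed by
$\xi_{std}$, which has $n=1$ and $\tb(K)=-1$.) By (B), $n\geq1$.

The real form $\beta=\cos n\theta\,dq_1+\sin n\theta\,dq_2$ satisfies
$\beta\wedge d\beta=n\,dq_1\wedge d\theta\wedge dq_2$, which along $K$ equals
$\frac n2\,\alpha_{std}\wedge d\alpha_{std}$. So $\eta=\ker\beta$ is a positive real contact
structure near $K$. Let $\chi$ be a cutoff function with small support, equal to 1 near 0. Pulling
back by the equivariant isotopy which rotates $q$ through the angle $s\chi(|q|)h(\theta)$, we make
$\xi$ equal to $\eta$ at the points of $K$. By Lemma~\ref{nbhd}, applied to a constant path, we may
then assume that $\xi=\eta$ near $K$.

By (H), a small isotopy compactly supported in $\{q_1>0\}$ carries $H$ to a disk $H'$ which is
transverse to a contact vector field $v$, with $v=\partial_{q_2}$ near $K$. The double $\psi_s$ of
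this isotopy carries $S$ to $H'\cup c(H')$. The contact vector field $-c_*v$ is transverse to
$c(H')$, and it too equals $\partial_{q_2}$ near $K=H'\cap c(H')$. The two fields therefore glue to
a contact vector field transverse to $\psi_1(S)$. Thus $S$ is convex for $\psi_1^*\xi$.
\end{proof}

\begin{remark}
The dividing set of the doubled sphere crosses $K$ at the $2n$ zeros of $\sin n\theta$. Each of the
$n$ dividing arcs on $H'$ closes up with its mirror image, so (G) forces $n=1$. This is what takes
the place of the nonexistence results for basic and double slices in \cite[Section~4]{os}.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{sphere}]
By Proposition~\ref{double} we may assume that $S$ is convex for both structures. By
Proposition~\ref{germ}, case (b), we may then assume that they agree near $S$. Now (E) gives an
isotopy compactly supported in $\{q_2>0\}$ which makes them agree on the ball $\{q_2\geq0\}$. Since
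both structures are real, its double makes them agree on all of $S^3$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{be} D.~Bennequin, {\em Entrelacements et \'equations de Pfaff},
Ast\'erisque 107--108 (1983), 87--161.

\bibitem{co} M.~Cengiz and F.~\"Ozt\"urk, {\em Every real 3-manifold is real contact},
arXiv:2104.05265.

\bibitem{ce} J.~Cerf, {\em Sur les diff\'eomorphismes de la sph\`ere de dimension trois
$(\Gamma_4=0)$}, Lecture Notes in Math. 53, Springer, 1968.

\bibitem{el} Y.~Eliashberg, {\em Contact 3-manifolds twenty years since J.~Martinet's work},
Ann. Inst. Fourier 42 (1992), 165--192.

\bibitem{ge} H.~Geiges, {\em An introduction to contact topology}, Cambridge University Press, 2008.

\bibitem{gi} E.~Giroux, {\em Convexit\'e en topologie de contact},
Comment. Math. Helv. 66 (1991), 637--677.

\bibitem{gi2} E.~Giroux, {\em Structures de contact sur les vari\'et\'es fibr\'ees en cercles
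au-dessus d'une surface}, Comment. Math. Helv. 76 (2001), 218--262.

\bibitem{ho} K.~Honda, {\em On the classification of tight contact structures I},
Geom. Topol. 4 (2000), 309--368.

\bibitem{oo} S.~Onaran and F.~\"Ozt\"urk, {\em Real tight contact structures on lens spaces and
surface singularities}, arXiv:2104.06241.

\bibitem{os} F.~\"Ozt\"urk and N.~Salepci, {\em There is a unique real tight contact 3-ball},
arXiv:0912.5231.

\bibitem{os2} F.~\"Ozt\"urk and N.~Salepci, {\em Real open books and real contact structures},
arXiv:1202.5928.

\bibitem{to} M.~Torresani, {\em Classification of anti-invariant tight contact structures on various
3-manifolds}, arXiv:2601.14040.

\bibitem{wa} F.~Waldhausen, {\em \"Uber Involutionen der 3-Sph\"are}, Topology 8 (1969), 81--91.

\end{thebibliography}

\end{document}
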